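\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{N}}
\newcommand{\D}{\mathcal{D}}
\begin{document}

\title{\bf Description of Definable Sets in Measurable Operator Algebras of Type II$_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a type II$_1$ factor with separable predual, and regard the algebra $S(M)$ of measurable operators affiliated with $M$ as an abstract ring, without involution or topology. We prove that the sets which are first-order definable with parameters in this ring are exactly the projective sets of the measure topology. In particular, the involution, the factor and its trace are definable from addition and multiplication. A set of scalars is defined by finitely many polynomial equations with auxiliary unknowns if and only if it is analytic. As a consequence, the rings $S(M)$ are singled out among von Neumann's continuous rings by one first-order sentence, and so is each of the rings attached to the hyperfinite factor or to a finitely presented ICC group.
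\end{abstract}

\medskip
\textbf{AMS Subject Classifications (2020):} 46L51, 46L10, 16E50, 06C20, 03C60.

\textbf{Key words:} measurable operator, type II$_1$ factor, derivation, automatic continuity, continuous ring, definable set, Diophantine set.

\section*{\centering 1. Introduction}

This paper determines how much of the analytic structure of an algebra of measurable operators can be expressed through its ring operations.

Let $M$ be a finite von Neumann algebra and let $S(M)$ be the algebra of measurable operators affiliated with $M$. A subset of $S(M)^k$ is called \emph{definable} if it is described by a formula built from $+,\cdot,=$, logical connectives, quantifiers over elements of $S(M)$, and finitely many fixed elements of $S(M)$, the \emph{parameters}. It is called \emph{Diophantine} if it is a projection of the solution set of finitely many polynomial equations with coefficients in $S(M)$.

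The relation between algebra and analysis in $S(M)$ has so far been studied through derivations and isomorphisms. The algebra $L^0$ of measurable functions on a non-atomic space has non-zero, discontinuous derivations \cite{BCS,Kus}. Albeverio, Ayupov and Kudaybergenov \cite{AAK} showed that these account for all outer derivations in the type I case, and that they survive only on the finite part. In type II$_1$ there is no such pathology. Ber, Kudaybergenov and Sukochev \cite{BKS} proved that all derivations of $S(M)$ are inner. Ayupov and Kudaybergenov \cite{AK}, answering a question of Mori \cite{Mori}, proved that all ring isomorphisms are similar to real $*$-isomorphisms.

These theorems say that the symmetries of the ring respect its topology. They do not tell us how to recover the topology or the involution from the ring. Nor do they tell us how to recognize $S(M)$ among the continuous rings, which von Neumann introduced to axiomatize the geometry of a II$_1$ factor \cite{vN}. His own characterization of operator geometries \cite{vN2} takes an orthocomplementation and a transition probability as additional data. Identities cannot do the job, since the projection lattices of all II$_1$ factors have the same, decidable, equational theory \cite{Her}.

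We give a complete description of the definable sets when $M$ is a II$_1$ factor with separable predual. They are exactly the projective sets of the Polish space $S(M)^k$ (Theorem 3.7). Thus every Borel relation, and in particular the involution, has a first-order definition in the bare ring. For sets of scalars we also settle the existential level: Diophantine means analytic (Theorem 3.3). We then deduce that one first-order sentence characterizes the rings $S(M)$ among continuous rings. The same holds for their lattices among continuous geometries, with no orthocomplementation given (Theorem 3.8). Moreover, the first-order theory of $S(M)$ determines $M$ up to isomorphism or anti-isomorphism when $M$ is hyperfinite or is the factor of a finitely presented ICC group. Whether it does so for every $M$ is independent of ZFC (Corollaries 3.9 and 3.10). By contrast, in continuous logic no II$_1$ factor is determined by its theory \cite{FHS}.

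The analytic input is Lemma 3.2: any two measurable operators are separated by a countable system of linear equations over one finitely generated ring. Its proof is a gliding hump argument, in the tradition of \cite[Theorem 3.4]{AAK} and \cite{BKS}. The strategy of deriving first-order rigidity from a definable coordinate system in arithmetic is known for groups, see \cite{Nies,KG}, and the positive half of Corollary 3.10 uses an argument of Ajtai \cite{Aj}. Our sentences are obtained by coding, and we do not claim that they are short geometric axioms.

\section*{\centering 2. Preliminaries}

From now on $M$ is a II$_1$ factor with separable predual, $\tau$ is its tracial state, and $S=S(M)$. Put
$$\|x\|_0=\tau(\min\{1,|x|\}),\qquad x\in S.$$
This function is subadditive and is unchanged when $x$ is multiplied by unitaries. The metric $\|x-y\|_0$ is complete and separable, and it induces the measure topology, in which $S$ is a topological $*$-algebra \cite{FK,Nel}. A $*$-subalgebra over $\mathbb{Z}[1/2,i]$ which generates $M$ is dense in $S$.

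By a \emph{continuous ring} we always mean a non-discrete irreducible continuous ring in the sense of von Neumann. We only use the following facts about such a ring $R$ (see \cite{vN,Good}).

(R1) The center of $R$ is a field, and $R$ carries a rank function $\rk:R\to[0,1]$ whose metric $\rk(x-y)$ is complete.

(R2) If $\rk a\le\rk b$, then $a=xby$ for some $x,y\in R$.

(R3) For any finite or countable family of positive numbers with sum $1$ there are orthogonal idempotents with these ranks and with sum $1$.

The ring $S$ is continuous, $\rk x$ being the trace of the support of $x$. Its lattice of principal right ideals is the projection lattice $\mathcal P(M)$. A \emph{continuous geometry} will mean the lattice $L(R)$ of principal right ideals of a continuous ring. The coordinatization theorem \cite[Part II]{vN} recovers $R$ from $L(R)$. The construction starts from any homogeneous frame of order $4$ and is given by fixed first-order lattice formulas in the elements of the frame.

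Let $\A=(\N,2^{\N},+,\cdot,\in)$ be the standard model of second-order arithmetic. Sequences of integers, rationals, polynomials or reals are coded by subsets of $\N$ in the usual way. A subset of a Polish space is \emph{analytic} if it is a projection of a closed set in a product with another Polish space. The \emph{projective} sets are obtained from these by finitely many complementations and projections. They are stable under Borel images and preimages, and the projective subsets of $(2^\N)^k$ are precisely the sets definable in $\A$ with parameters \cite{Kech,Mos}.

A \emph{code} is a set $r\subset\N$ which lists the moments of two self-adjoint contractions $g_1,g_2$ generating a II$_1$ factor. We denote this factor by $M_r$. A \emph{name} is a sequence $c=(c_n)$ of non-commutative polynomials over $\mathbb{Q}(i)$ such that $c_n(g_1,g_2)$ is Cauchy in measure. Its limit is denoted by $[c]$. The number $\|c_n(g_1,g_2)\|_0$ is recovered from the moments by polynomial approximation. Hence the relations ``$r$ is a code'', ``$c$ is a name'' and ``$[c]=[c']$'' are definable in $\A$ without parameters. Sums and products of names are taken termwise. So any statement about $S(M_r)$ which quantifies only over elements, countable sequences of elements and subsets of $\N$ can be written in $\A$, uniformly in $r$. The map $c\mapsto[c]$ is a Borel surjection of a Borel set onto $S(M_r)$.

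We shall use two further results.

\medskip
\textbf{Theorem 2.1} \cite{Gen}. \emph{Every II$_1$ factor with separable predual is generated by two self-adjoint operators.}

\medskip
Thus every $M$ has a code. Theorem 2.1 is a recent preprint, and it serves only to remove the hypothesis of two generators from our statements.

\medskip
\textbf{Theorem 2.2} \cite{AK}. \emph{If $M,N$ are von Neumann algebras of type II$_1$, then every ring isomorphism $S(M)\to S(N)$ has the form $x\mapsto a\Psi(x)a^{-1}$, where $a\in S(N)$ is invertible and $\Psi$ extends a real $*$-isomorphism of $M$ onto $N$.}

\medskip
In particular, two II$_1$ factors have isomorphic rings of measurable operators if and only if they are isomorphic or anti-isomorphic.

\section*{\centering 3. Main results}

Choose projections $1=e_0\ge e_1\ge e_2\ge\dots$ in $M$ with $\tau(e_n)=2^{-n}$, and put $f_n=e_{n-1}-e_n$. Choose partial isometries $v_n$ with $v_n^*v_n=e_n$ and $v_nv_n^*=f_n$. Define continuous unital $*$-embeddings $\iota_n:e_nSe_n\to S$ by
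$$\iota_0(y)=y,\qquad \iota_n(y)=\iota_{n-1}(y+v_nyv_n^*),$$
and put
$$u_n=\iota_{n-1}(e_n-f_n),\qquad w_n=\iota_{n-1}(v_n+v_n^*),\qquad n\ge1.$$
The operators $u_n,w_n$ are anticommuting self-adjoint unitaries, and both commute with the range of $\iota_n$. These ranges decrease with $n$, so
\begin{equation}\label{rel}
u_nw_nu_n=-w_n,\qquad [u_n,w_k]=0\ \ (k\ne n),\qquad [u_n,\iota_k(y)]=0\ \ (k\ge n).
\end{equation}

\textbf{Lemma 3.1.} \emph{There is a tuple $\bar a$ of nine elements of $M$ such that the subring $\D$ generated by $\bar a$ is dense in $S$ and contains all the operators $e_n,v_n,v_n^*$.}

\medskip
Proof. Choose partial isometries $s_n$ with $s_n^*s_n=f_{n+1}$ and $s_ns_n^*\le f_n$. Put $W=\sum_ns_n$ and $V=\sum_n2^{-n}v_n$. Let $g_1,g_2$ be self-adjoint generators of $M$, and take
$$\bar a=(1/2,\ i,\ g_1,\ g_2,\ f_1,\ V,\ V^*,\ W,\ W^*).$$
Then $\D$ is a $*$-algebra over $\mathbb{Z}[1/2,i]$ which generates $M$, so it is dense. It contains the required operators because $f_{n+1}=W^*f_nW$, $v_n=2^nf_nV$ and $e_n=1-f_1-\dots-f_n$. $\blacksquare$

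\medskip
By a \emph{system} we mean a sequence $\Sigma=(P_n)$ of non-commutative polynomials with integer coefficients in eleven variables. Given a ring $R$, a tuple $\bar b\in R^9$ and $y\in R$, we say that $\Sigma(\bar b)$ is \emph{solvable at} $y$ if there is an $X\in R$ with $P_n(\bar b,y,X)=0$ for all $n$.

\medskip
\textbf{Lemma 3.2.} \emph{For any two distinct elements $x,x'\in S$ there is a system $\Sigma$ such that $\Sigma(\bar a)$ is solvable at $x$ but not at $x'$. Its equations may be taken of degree at most one in the last two variables.}

\medskip
Proof. Put $z=x'-x$ and choose $m\ge1$ with $2^{-m}\le\rk z$. Let $n\ge m$. By (R2) there are $\alpha,\beta\in S$ with $\alpha z\beta=ne_n$, and hence $w_n\iota_n(e_n\alpha z\beta e_n)=nw_n$. Since $\D$ is dense, we can find $\alpha_n,\beta_n\in\D$ such that the continuous linear map
$$\Lambda_n(y)=w_n\,\iota_n(e_n\alpha_ny\beta_ne_n)$$
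satisfies
\begin{equation}\label{big}
\|\Lambda_n(z)-nw_n\|_0\le2^{-n}.
\end{equation}
Having fixed $\Lambda_n$, choose $d_n\in\D$ so close to $x$ that
\begin{equation}\label{small}
\|\Lambda_n(x-d_n)\|_0\le2^{-n}.
\end{equation}
Consider the following equations in the unknowns $\xi,X$:
\begin{equation}\label{sys}
\Big[u_n,\ X-\sum_{k=m}^n\Lambda_k(\xi-d_k)\Big]=0,\qquad n\ge m.
\end{equation}
Each $\Lambda_k$ is a finite sum of two-sided multiplications by elements of $\D$. Therefore \eqref{sys} has the form $\Sigma(\bar a)$ for a system $\Sigma$ of the required degree.

By \eqref{rel}, the range of $\Lambda_k$ commutes with $u_n$ whenever $k>n$. The series $X=\sum_{k\ge m}\Lambda_k(x-d_k)$ converges by \eqref{small}, and its part with $k>n$ commutes with $u_n$. So $(x,X)$ solves \eqref{sys}.

Suppose that $(x',X')$ is also a solution. Subtracting, we see that $X'-X-\sum_{k=m}^n\Lambda_k(z)$ commutes with $u_n$. By \eqref{big} we may define
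$$Y=X'-X-\sum_{k\ge m}(\Lambda_k(z)-kw_k).$$
The terms with $k>n$ of this series commute with $u_n$. Hence $Y-\sum_{k=m}^nkw_k$ commutes with $u_n$, and \eqref{rel} gives
$$Y-u_nYu_n=2nw_n,\qquad n\ge m.$$
It follows that $1=\|w_n\|_0\le2\|Y/(2n)\|_0$. The right-hand side tends to zero, which is a contradiction. $\blacksquare$

\medskip
Lemma 3.2 is where type II$_1$ differs from finite type I. Let $D$ be an additive derivation of $S$ which vanishes on $\bar a$. If $(x,X)$ solves \eqref{sys}, then so does $(x+D(x),X+D(X))$. Taking $x'=x+D(x)$ in the lemma shows that $D=0$. Thus a derivation of $S$ is determined by its values at nine elements. On the other hand, the entrywise derivations of $M_n(L^0)$ described in \cite{AAK} vanish on the dense subring of matrices of simple functions.

The same mechanism, compressed into one equation, describes the Diophantine sets of scalars.

\medskip
\textbf{Theorem 3.3.} \emph{A subset of $\C^k\subset S^k$ is Diophantine if and only if it is analytic. In particular, the real line and the graph of complex conjugation are Diophantine.}

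\medskip
Proof. The solution set of a polynomial equation is closed, so Diophantine sets are analytic. We prove the converse in three steps.

\emph{Step 1.} Put $h=\sum_nnf_n\in S$. The commutant of $h$ consists of the sums $\sum_ny_n$ with $y_n\in f_nSf_n$. Choose self-adjoint generators $g_{1n},g_{2n}$ of $f_nMf_n$ and put $G_j=\sum_ng_{jn}$. The commutant of $h,G_1,G_2$ is the ring of all sums $\lambda=\sum_n\lambda_nf_n$ with $\lambda_n\in\C$. It is a Diophantine copy of the ring of complex sequences.

Given a set $J$ of pairs of positive integers, choose $t\in M$ such that $f_mtf_n\ne0$ exactly when $(m,n)\in J$. The single equation $\lambda t=t\mu$ then says that $\lambda_m=\mu_n$ for all $(m,n)\in J$. So we can tie coordinates of different sequences together in any prescribed pattern. In particular, we can require a sequence to be constant, that is, to lie in $\C$.

After adding unknowns, any countable system of polynomial equations in countably many complex unknowns consists of equations $x_i+x_j=x_l$, $x_ix_j=x_l$ and $x_i=\mathrm{const}$. All equations of the first kind are expressed by one equation $\alpha+\beta=\gamma$ between sequences with suitably tied coordinates, and similarly for the other two kinds. Thus every such countable system can be expressed by finitely many equations over $S$.

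\emph{Step 2.} We find a Diophantine set $B$ of sequences with $\ell^1\subset B\subset\ell^\infty$. Put
$$p=\sum_{n\ge1}v_nv_{n+1}^*,\qquad q=\sum_{n\ge1}v_nf_{n+1},\qquad \rho=\sum_{n\ge1}v_n(v_{n+1}+v_{n+1}^*)v_n^*.$$
Let $B$ be the set of sequences $\lambda$ for which there is a $Y\in S$ with
$$hY=Yh,\qquad Y=\lambda\rho+pYp^*+qYq^*.$$
The first equation means that $Y=\sum_nv_nX_nv_n^*$ with $X_n\in e_nSe_n$. The second then reads
$$X_n=\lambda_n(v_{n+1}+v_{n+1}^*)+X_{n+1}+v_{n+1}X_{n+1}v_{n+1}^*,$$
or equivalently
$$\iota_n(X_n)=\lambda_nw_{n+1}+\iota_{n+1}(X_{n+1}),\qquad n\ge1.$$
If $\lambda\in\ell^1$, we solve this by $\iota_n(X_n)=\sum_{j\ge n}\lambda_jw_{j+1}$. Conversely, given a solution, put $X=\iota_1(X_1)$. By \eqref{rel} we have $X-u_{n+1}Xu_{n+1}=2\lambda_nw_{n+1}$. So $1\le2\|X/(2\lambda_n)\|_0$ whenever $\lambda_n\neq0$, and $\lambda$ is bounded.

\emph{Step 3.} Let $A\subset\C^k$ be analytic and non-empty. Write $A=\varphi(\N^\N)$, where $|\varphi(\alpha)-\varphi(\alpha')|\le2^{-n}$ whenever $\alpha$ and $\alpha'$ have the same first $n\ge1$ terms. For each non-empty finite word $s$ of natural numbers, let $z_s$ be the value of $\varphi$ at some extension of $s$. List the words of length $n$ as $s(n,1),s(n,2),\dots$ Given $z\in\C^k$, consider the following conditions on complex unknowns $\beta_s,\varepsilon_n,\varepsilon_n'$:

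1) $\varepsilon_n\varepsilon_n'=1$, $\beta_s^2=\beta_s$, and $\beta_s\beta_{s'}=0$ if neither of $s,s'$ extends the other;

2) the numbers $j\,\varepsilon_n\prod_{l\le j}(1-\beta_{s(n,l)})$, where $n,j\ge1$, together with the coordinates of the vectors $|s|\,\beta_s(z-z_s)$, form a sequence in $B$ under some fixed enumeration.

By Steps 1 and 2, the set of $z$ for which these conditions can be met is Diophantine. If $z=\varphi(\alpha)$, let $\beta_s=1$ exactly for the initial segments of $\alpha$. For small enough non-zero $\varepsilon_n$ the sequence in 2) is summable, so the conditions hold. Conversely, if they hold, that sequence is bounded. Then for each $n$ some word $s$ of length $n$ has $\beta_s=1$. By 1), these words are the initial segments of a single $\alpha$. Finally $z-z_{\alpha|n}=O(1/n)$, so $z=\varphi(\alpha)$. $\blacksquare$

\medskip
To pass from scalars to arbitrary operators we have to express the solvability of an infinite system by one formula. In the next two lemmas $R$ is an arbitrary continuous ring. All formulas are in the language of rings, have no parameters, and do not depend on $R$.

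\medskip
\textbf{Lemma 3.4.} \emph{There is a sentence which holds in $R$ if and only if $R$ has characteristic zero. In that case the set $\N\cdot1$ is defined by a formula, and every subset of $\N$ has the form}
$$\{n\in\N:\ x-n\ \text{\emph{is not invertible}}\},\qquad x\in R.$$

Proof. Let $K$ be the center of $R$. For $x\in R$, let $E(x)$ be the set of $\lambda\in K$ such that $x-\lambda$ is not invertible. Every non-empty countable set $\{\lambda_1,\lambda_2,\dots\}\subset K$, listed with repetitions if necessary, is of this form. Indeed, take orthogonal idempotents $p_n$ of rank $2^{-n}$ with sum $1$, and put $x=\sum_n\lambda_np_n$. Then $(x-\lambda_n)p_n=0$. For any other $\lambda\in K$ the series $\sum_n(\lambda_n-\lambda)^{-1}p_n$ converges in rank to an inverse of $x-\lambda$.

Consequently $\N\cdot1$ is the intersection of all sets $E(x)$ which contain $0$ and are closed under adding $1$. This is a first-order definition. The characteristic is zero exactly when $-1\notin\N\cdot1$. In that case, for $T\subset\N$ we choose $x$ with $E(x)=T\cup\{-1\}$. $\blacksquare$

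\medskip
Thus in characteristic zero every formula of $\A$ translates into a ring formula, with subsets of $\N$ represented by elements of $R$. Since $\N\cdot1$ is the standard copy of $\N$ and all its subsets are represented, the translation keeps its true meaning in every $R$.

A finite list of elements of $R$ can in general not be stored in a bounded number of elements by the block constructions available in a properly infinite algebra. We avoid this difficulty by evaluating polynomials on one small idempotent at a time.

\medskip
\textbf{Lemma 3.5.} \emph{Let $R$ have characteristic zero. The relation ``$\Sigma(\bar b)$ is solvable at $y$'' between a system $\Sigma$, coded by a subset of $\N$, a tuple $\bar b\in R^9$ and an element $y\in R$ is expressed by a formula.}

\medskip
Proof. For $h\in R$ and $j\in\N$ there is at most one idempotent $f$ such that
\begin{equation}\label{idem}
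(h-j)f=f(h-j)=0,\qquad h-j+f\ \text{is invertible}.
\end{equation}
Indeed, \eqref{idem} implies that $fR$ and $Rf$ are the right and left annihilators of $h-j$. So two such idempotents satisfy $f=ff'=f'$. If $f$ exists, we call $AfB$ the \emph{$j$-th entry} of the triple $(A,h,B)\in R^3$. This is a first-order relation.

Any elements $c_0,\dots,c_m$ of rank at most $1/(m+1)$ are the entries of a triple. To see this, take orthogonal idempotents $p_0,\dots,p_m$ of rank $1/(m+1)$ with sum $1$. By (R2) write $c_j=x_jp_jy_j$, and put
$$A=\sum_jx_jp_j,\qquad h=\sum_jjp_j,\qquad B=\sum_jp_jy_j.$$
Then $p_j$ satisfies \eqref{idem} and $Ap_jB=c_j$.

Now let $P$ be an integer polynomial in the variables $T_1,\dots,T_{11}$. Assign to it, in a computable way, a list $Q_0=1,Q_1,\dots,Q_m=P$ in which every $Q_j$ with $j\ge1$ is obtained as $T_iQ_l$, $Q_l+Q_{l'}$ or $-Q_l$, where $l,l'<j$. Let $\bar t\in R^{11}$. We say that a triple \emph{follows} the list if its entries $c_0,\dots,c_m$ exist and satisfy the corresponding relations $c_j=t_ic_l$, $c_j=c_l+c_{l'}$ or $c_j=-c_l$. By Lemma 3.4 this is a first-order condition on the triple, on $\bar t$ and on the integer coding $P$.

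We claim that $P(\bar t)=0$ if and only if $c_m=0$ for every triple following the list. For such a triple $c_j=Q_j(\bar t)c_0$ by induction, which gives one implication. For the other, fix one of the idempotents $p_l$ above. The elements $Q_j(\bar t)p_l$, $0\le j\le m$, have rank at most $1/(m+1)$. So they are the entries of a triple, and this triple follows the list. Hence $P(\bar t)p_l=0$ for every $l$, and summing over $l$ gives $P(\bar t)=0$.

Thus ``$P(\bar t)=0$'' is one formula in $\bar t$ and the integer coding $P$. The required formula is $\exists X\,\forall n\in\N\ \big(P_n(\bar b,y,X)=0\big)$. $\blacksquare$

\medskip
We can now write down the formula which recovers limits in measure. Let $R$ have characteristic zero. Let $r$ be a code, $\bar c$ a tuple of nine names, and $\bar b\in R^9$. For a name $c$ and an element $y\in R$, let $\Phi_{r,\bar c,\bar b}(c,y)$ be the following statement:

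\medskip
\emph{for every system $\Sigma$, if $\Sigma([\bar c])$ is solvable at $[c]$ in $S(M_r)$, then $\Sigma(\bar b)$ is solvable at $y$ in $R$.}

\medskip\noindent
The hypothesis is a formula of $\A$, and the conclusion is covered by Lemma 3.5. Hence $\Phi$ is a single ring formula in $r,\bar c,\bar b,c,y$.

\medskip
\textbf{Lemma 3.6.} \emph{Let $R=S(M_r)$, let $\bar a$ be the tuple of Lemma 3.1 for $M_r$, and let $[\bar c]=\bar a$. Then $\Phi_{r,\bar c,\bar a}(c,y)$ holds if and only if $y=[c]$.}

\medskip
Proof. If $y=[c]$, the hypothesis and the conclusion of $\Phi$ coincide. If $y\ne[c]$, Lemma 3.2 gives a system which is solvable at $[c]$ but not at $y$. $\blacksquare$

\medskip
This yields the main theorem.

\medskip
\textbf{Theorem 3.7.} \emph{Let $M$ be a II$_1$ factor with separable predual. A subset of $S(M)^k$ is definable with parameters in the ring $S(M)$ if and only if it is projective for the measure topology. In particular, the involution, the subring $M$, the trace, the order and the relation $\|x\|_0<\|y\|_0$ are definable.}

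\medskip
Proof. Equations define closed sets, while connectives and quantifiers correspond to Boolean operations and projections. So definable sets are projective.

Conversely, let $A$ be projective and identify $M$ with $M_r$. The set $\widetilde A$ of tuples of names $(c^1,\dots,c^k)$ with $([c^1],\dots,[c^k])\in A$ is projective, and hence definable in $\A$ with parameters. By Lemma 3.6, a tuple $(y_1,\dots,y_k)$ lies in $A$ if and only if there is $(c^1,\dots,c^k)\in\widetilde A$ such that $\Phi_{r,\bar c,\bar a}(c^j,y_j)$ holds for each $j$. By Lemma 3.4 this is a ring formula with finitely many parameters. The relations listed in the last assertion are Borel. $\blacksquare$

\medskip
The theorem fails for the factors $M_n(\C)$. Indeed, any finite set of complex numbers is fixed by an automorphism of $\C$ which does not commute with conjugation. Acting entrywise, such automorphisms show that the involution is not definable.

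Since $\Phi$ makes sense in every continuous ring of characteristic zero, it can also be used to recognize rings of measurable operators.

\medskip
\textbf{Theorem 3.8.} \emph{For every formula $\psi(r)$ of $\A$ without parameters there is a sentence $\sigma_\psi$ in the language of rings with the following property. A continuous ring satisfies $\sigma_\psi$ if and only if it is isomorphic to $S(M_r)$ for some code $r$ satisfying $\psi$.}

\emph{Likewise, there is a sentence in the language of lattices which holds in a continuous geometry if and only if it is isomorphic to $\mathcal P(M_r)$ for some such $r$.}

\emph{In particular, a single sentence characterizes the rings of measurable operators of II$_1$ factors with separable predual among continuous rings, and a single sentence characterizes their projection lattices among continuous geometries.}

\medskip
Proof. Let $\sigma_\psi$ say that the characteristic is zero and that there exist a code $r$ satisfying $\psi$, names $\bar c$ and elements $\bar b$ for which $\Phi=\Phi_{r,\bar c,\bar b}$ has the following properties:

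1) for every name $c$ there is exactly one $y$ with $\Phi(c,y)$, and every $y$ arises in this way;

2) if $\Phi(c,y)$ and $\Phi(c',y')$, then $y=y'$ if and only if $[c]=[c']$;

3) if $\Phi(c,y)$ and $\Phi(c',y')$, then $\Phi(c+c',y+y')$ and $\Phi(cc',yy')$.

By Lemmas 3.4 and 3.5 this is a first-order sentence. Suppose that it holds in a continuous ring $R$. The arithmetic interpreted in $R$ is the standard one, so $r$ is a genuine code satisfying $\psi$, and all names are represented in $R$. Properties 1)--3) then say that $[c]\mapsto y$ is a ring isomorphism of $S(M_r)$ onto $R$. Conversely, if $r$ satisfies $\psi$, then $S(M_r)$ satisfies $\sigma_\psi$ by Lemma 3.6.

The lattice sentence says that there is a homogeneous frame of order $4$ whose coordinate ring satisfies $\sigma_\psi$. It has the required property by the coordinatization theorem. For the last assertion take $\psi$ to be always true and apply Theorem 2.1. $\blacksquare$

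\medskip
Together with Theorem 2.2, this shows that hyperfiniteness, property $\Gamma$, the existence of a Cartan subalgebra and Connes embeddability are all first-order properties of the ring $S(M)$ and of the lattice $\mathcal P(M)$. Each of them can be stated in $\A$ in terms of a code, and each is invariant under anti-isomorphism.

Recall that two structures are \emph{elementarily equivalent} if they satisfy the same first-order sentences.

\medskip
\textbf{Corollary 3.9.} \emph{Let $M$ be the hyperfinite II$_1$ factor, or the von Neumann algebra of an infinite finitely presented ICC group. Every continuous ring elementarily equivalent to $S(M)$ is isomorphic to $S(M)$. If $N$ is any II$_1$ factor, then the following are equivalent:}

\emph{1) the rings $S(N)$ and $S(M)$ are elementarily equivalent;}

\emph{2) the lattices $\mathcal P(N)$ and $\mathcal P(M)$ are elementarily equivalent;}

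\emph{3) $N$ is isomorphic to $M$.}

\medskip
Proof. The condition ``$M_r$ is isomorphic to $M$'' is a formula $\psi(r)$ of $\A$ without parameters. In the first case it asserts the existence of a generating increasing sequence of matrix algebras. In the second it asserts the existence of generating unitaries with the multiplication table and the canonical trace of the group.

The first statement now follows from Theorem 3.8. By the same theorem and the uniqueness of the coordinate ring, each of 1) and 2) implies $S(N)\cong S(M)$. Theorem 2.2 then gives 3), since $M$ is isomorphic to its opposite. Clearly 3) implies 1) and 2). $\blacksquare$

\medskip
For arbitrary factors the answer depends on set theory.

\medskip
\textbf{Corollary 3.10.} \emph{Consider the assertion that II$_1$ factors $M,N$ with separable preduals are isomorphic or anti-isomorphic whenever the rings $S(M)$ and $S(N)$ are elementarily equivalent. It is true if $V=L$, and false if every projective set has the Baire property. Hence, if ZFC is consistent, the assertion is independent of ZFC.}

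\medskip
Proof. If $V=L$, then $2^\N$ has a well-ordering definable in $\A$ without parameters \cite{Mos}. Let $\psi_n(r)$ say that $n\in r$ and that $r$ is the least code of a factor isomorphic or anti-isomorphic to $M_r$. By Theorems 3.8 and 2.2, the ring $S(M)$ satisfies $\sigma_{\psi_n}$ if and only if $n$ belongs to the least code of a factor isomorphic or anti-isomorphic to $M$. So the theory of $S(M)$ determines this code, and the assertion holds.

Now suppose that all projective sets have the Baire property. By \cite{PV} there is a II$_1$ factor $M$ with separable predual whose fundamental group is the group $\mathbb{Q}_+$ of positive rationals. For $0<t\le1$ the amplification $M^t$ has $S(M^t)\cong pS(M)p$, where $p$ is a projection of trace $t$. Hence, for every sentence $\sigma$, the set of $t\in(0,1]$ for which $S(M^t)$ satisfies $\sigma$ is projective. The corresponding set of all $t>0$ is invariant under $\mathbb{Q}_+$, so it is projective as well. By the topological zero-one law \cite{Kech} it is meager or comeager.

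There are only countably many sentences, so the rings $S(M^t)$ have one and the same theory for a comeager set of $t$. But for a given $t$, the numbers $s$ such that $M^s$ is isomorphic or anti-isomorphic to $M^t$ fill at most two cosets of $\mathbb{Q}_+$. Thus the assertion fails.

Both hypotheses are consistent with ZFC if ZFC is consistent: the first by G\"odel's theorem, and the second by Shelah's theorem \cite{Sh}. $\blacksquare$

\end{document}
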